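\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\makeatletter
\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
\makeatother

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Nonfinite basability of Brandt semirings]
{A short proof of nonfinite basability for Brandt semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16Y60, 08B05, 20M18}
\keywords{additively idempotent semiring, Brandt semigroup, finite basis problem, syntactic semigroup}

\begin{abstract}
We give a short proof of the theorem of Shao and Yue that a
Brandt semiring with a nontrivial group and more than one index
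has no identity basis in boundedly many variables. The witnesses
are syntactic semigroups of finite sets of three-letter words.
Their small subsemirings are placed in the Brandt variety by
explicit evaluations, which use only matrix units and one
nonidentity group element. The argument covers all groups and
both semiring signatures, and the witnesses have the same size
as in the original proof.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

An algebra is finitely based when finitely many of its identities
imply all the others. Jackson, Ren and Zhao
\cite[Problem 7.7(3)]{JRZ} asked which finite inverse semigroups
have this property when meets exist in the natural order and
are taken as an addition. Brandt semigroups are basic examples.
Their nonzero elements are matrix units carrying labels from a
group, and two different elements have meet zero. The resulting
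algebras are called Brandt semirings.

For one index and a finite group, Jackson
\cite[Theorem 7.3]{Jackson08} showed that a finite basis exists
precisely when the Sylow subgroups are abelian. A nonabelian
Sylow subgroup excludes a finite basis for any finite number of
indices \cite[Theorem 6.1]{JRZ}. Gusev and Volkov \cite{GV}
reduced the combinatorial case of the question to the
five-element Brandt semiring, for which Shaprynski\v{\i}
\cite{Sh} found a finite basis. Shao and Yue
\cite[Theorem 3.1]{SY} then proved that, with two or more
indices, every nontrivial group excludes even an infinite basis
in boundedly many variables.

The witnesses of Shao and Yue are finite semirings attached to
prism graphs. Most of their proof is spent on placing the small
subsemirings of a witness in the given variety
\cite[Sections 3.2 and 3.3]{SY}. They classify the small edge
cuts of a prism, determine the incidence relations of short
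support, and show that the quotient module is free. They then
realize auxiliary semirings as Rees quotients of subsemirings of
a Brandt semiring over this module, and embed each small
subsemiring in an auxiliary one.

We prove their theorem and its uniform finite-witness form
without any of these steps (Theorems~\ref{thm:main}
and~\ref{thm:uniform}). Instead of representing the small
subsemirings, we check identities in them directly. We use a set
$L$ of three-letter words with two properties. In a Brandt
semiring, the sum of $L$ absorbs a word outside $L$. If the group
is nontrivial and there are at least two indices, no proper
subsum does so. The witness is the syntactic semigroup of $L$,
and an evaluation in one of its small subsemirings involves only
a proper subsum. The two theorems depend on no outside result
beyond Birkhoff's description of varieties by identities.

Our words are the prism words of \cite{SY} with the last two
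letters exchanged. Up to this exchange the witnesses are also
those of \cite{SY}, and they are relatives of the hypergraph
semirings of \cite{JRZ}. The exchange turns the separating
identity into a chain of equal quotients, as in the conditions
of Malcev \cite{Malcev} and Lambek \cite{Lambek} for embedding
a semigroup in a group. The study of semiring varieties through
the words absorbed by a sum goes back to Ku\v{r}il and Pol\'ak
\cite{KP}. Syntactic semirings are due to Pol\'ak \cite{Polak},
and those of finite languages are applied to finite basis
questions in \cite{JY}. Our last step is an analogue, for sums
of words, of the isoterm criterion for membership of a flat word
semiring in a variety; see, for example, \cite{Gao}.

Section~\ref{sec:preliminaries} collects the definitions and two
elementary observations. Section~\ref{sec:brandt} contains the
results and their proofs.

\section{Preliminaries}
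\label{sec:preliminaries}

\subsection{Semirings and words}

An \emph{ai-semiring} is an algebra $(S,+,\cdot)$ in which
$(S,+)$ is a semilattice, $(S,\cdot)$ is a semigroup, and both
distributive laws hold. It is \emph{flat} if it has a
multiplicative zero $0$ and $a+b=0$ whenever $a\ne b$.
This addition makes a semigroup with zero into an ai-semiring
provided that the semigroup is \emph{$0$-cancellative}, meaning
that each of $ab=ac\ne0$ and $ba=ca\ne0$ implies $b=c$
\cite[Lemma 2.2]{JRZ}. Indeed, for $b\ne c$ we then have
$ab+ac=0=a(b+c)$, and dually.

For a set $A$ of letters, $A^+$ is the semigroup of nonempty
words over $A$. For $R\subseteq A^+$, we write $R^+$ for the
subsemigroup generated by $R$. Letters also serve as variables.
By distributivity, a term in $\{+,\cdot\}$ may be regarded as the
sum $\sum M$ of a finite nonempty set $M$ of words. The notation
$\mathbf{w}\preceq\mathbf{u}$ abbreviates
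$\mathbf{w}+\mathbf{u}\approx\mathbf{u}$. A flat semiring
satisfies $\mathbf{w}\preceq\sum M$ if and only if
\begin{equation}\label{eq:test}
 \begin{gathered}
 \text{every evaluation giving all words of $M$ the same nonzero value}\\
 \text{gives that value to $\mathbf{w}$ as well.}
 \end{gathered}
\end{equation}
The variety $\mathsf{V}(S)$ consists of the algebras satisfying
every identity of $S$.

\subsection{Brandt semirings and the zero constant}

Let $G$ be a group and $I$ a nonempty set. The \emph{Brandt
semiring} $B_I(G)$ is the flat semiring on
$(I\times G\times I)\cup\{0\}$ whose nonzero products are
\[
 (\lambda,g,\mu)(\mu,h,\nu)=(\lambda,gh,\nu).
\]
Put $e_{\lambda\mu}=(\lambda,1,\mu)$,
$(\lambda,g,\mu)^{-1}=(\mu,g^{-1},\lambda)$ and $0^{-1}=0$.
For $I=\{1,2\}$ we write $B_2(G)$; this semiring embeds in
$B_I(G)$ whenever $|I|\geq2$. Let $\mathcal{B}$ be the variety
generated by all Brandt semirings.

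\begin{lemma}[Equal quotients]\label{lem:quotients}
For $a,b,c,d\in B_I(G)$,
\[
 ac=bd\ne0\quad\Longleftrightarrow\quad b^{-1}a=dc^{-1}\ne0.
\]
\end{lemma}

\begin{proof}
Each side says that $a=(\lambda,g,\mu)$, $c=(\mu,h,\nu)$,
$b=(\lambda,g',\mu')$ and $d=(\mu',h',\nu)$ for some indices
and some labels with $gh=g'h'$.
\end{proof}

We consider the two signatures $\{+,\cdot\}$ and $\{+,\cdot,0\}$.

\begin{lemma}[The zero constant]\label{lem:constant}
If the constant $0$ occurs in an identity of $B_I(G)$, then it
occurs on both sides, and the identity holds in every flat
semiring.
\end{lemma}

\begin{proof}
A term containing $0$ is identically zero in every flat semiring.
Any other term has value $e_{\lambda\lambda}$ when all its
variables do.
\end{proof}

\section{Brandt semirings}
\label{sec:brandt}

The next four statements are due to Shao and Yue
\cite[Theorems 3.1, 3.2 and Corollaries 3.3, 3.4]{SY}.
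Each holds in both signatures, and the groups and index sets
may have any cardinality.

\begin{theorem}\label{thm:main}
Let $G$ be a nontrivial group and let $|I|\geq2$. There is no
integer $k$ such that $B_I(G)$ has a basis of identities in at
most $k$ variables each. In particular, $B_I(G)$ is nonfinitely
based.
\end{theorem}

One sequence of finite semirings serves for all groups.

\begin{theorem}\label{thm:uniform}
Let $k\geq1$ and $m=\max\{2,\lfloor k/4\rfloor+1\}$.
Some flat semiring $W_k$ of order $10m+2$ has the following
properties:
\begin{enumerate}[$(\rm i)$]
\item $W_k$ lies outside $\mathcal{B}$;
\item each subsemiring of $W_k$ with at most $k$ generators lies
in $\mathsf{V}(B_2(G))$ for every nontrivial group $G$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Intermediate varieties]\label{cor:interval}
If $G$ is a nontrivial group, then no variety $\mathcal{W}$ with
$B_2(G)\in\mathcal{W}\subseteq\mathcal{B}$ has an identity basis
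in boundedly many variables.
\end{corollary}

\begin{corollary}[The finite basis criterion]\label{cor:criterion}
For $|I|\geq2$, the semiring $B_I(G)$ is finitely based if and
only if $G$ is trivial.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, only the trivial group remains.
Shaprynski\v{\i} \cite[Theorem 1]{Sh} proved that
$B_2=B_2(\{1\})$ is finitely based in $\{+,\cdot\}$.
By Lemma~\ref{lem:constant}, adding
$x+0\approx x0\approx0x\approx0$ gives a basis in the other
signature. It remains to see that $B_I(\{1\})\in\mathsf{V}(B_2)$.
In the direct power $(B_2)^I$, the tuples with a zero coordinate
absorb both operations, so they can be collapsed to a single
zero. Let $\chi_\nu\colon I\to\{1,2\}$ take the value $1$ exactly
at $\nu$. These maps separate the indices, so
$e_{\lambda\mu}\mapsto(e_{\chi_\nu(\lambda)\chi_\nu(\mu)})_{\nu\in I}$,
$0\mapsto0$ embeds $B_I(\{1\})$ in the quotient.
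\end{proof}

\subsection{Cycle words and identities}

Fix $m\geq2$, and let $i,j$ range over the integers modulo $m$.
The set
\[
 E=\{(i,j):i=j\text{ or }i=j+1\}
\]
is the edge set of a bipartite cycle of length $2m$.
Take the alphabet $A=X\cup Y\cup Z$ of $6m$ letters, where
\[
 X=\{a_i,b_i\}_i,\qquad Y=\{c_j,d_j\}_j,\qquad
 Z=\{z_{ij}:(i,j)\in E\},
\]
and put
\[
 P=\{a_ic_jz_{ij},\ b_id_jz_{ij}:(i,j)\in E\},\qquad
 \mathbf{w}_0=b_0d_0z_{00},\qquad
 L=P\setminus\{\mathbf{w}_0\}.
\]
Thus $|L|=4m-1$. Call two distinct words of $P$ \emph{adjacent}
if they share a letter. We use two properties of $P$.
\begin{enumerate}
\item[(P1)] Each letter occurs in exactly two words of $P$, and
distinct words of $P$ share at most one letter.
\item[(P2)] The adjacency graph on $P$ is connected.
\end{enumerate}
The first is read off from the definition. For the second, the
words $a_ic_jz_{ij}$ form a cycle, and $b_id_jz_{ij}$ is adjacent
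to $a_ic_jz_{ij}$.

\begin{lemma}[The full sum]\label{lem:full}
Every Brandt semiring satisfies $\mathbf{w}_0\preceq\sum L$.
\end{lemma}

\begin{proof}
We verify \eqref{eq:test}. Suppose that all words of $L$ have
the same nonzero value, and denote the value of each letter by
the letter itself. For $(i,j)\in E\setminus\{(0,0)\}$,
cancelling $z_{ij}$ gives $a_ic_j=b_id_j\ne0$.
Applying Lemma~\ref{lem:quotients} to the pairs
$(1,0),(1,1),(2,1),\ldots,(0,m-1)$ in turn, we obtain
\[
 0\ne d_0c_0^{-1}=b_1^{-1}a_1=d_1c_1^{-1}=\cdots
 =d_{m-1}c_{m-1}^{-1}=b_0^{-1}a_0.
\]
The same lemma now gives $a_0c_0=b_0d_0$. Hence $\mathbf{w}_0$
has the value of $a_0c_0z_{00}\in L$.
\end{proof}

\begin{lemma}[Proper subsums]\label{lem:proper}
Let $G$ be a nontrivial group, $M$ a nonempty proper subset of
$L$, and $\mathbf{w}\in A^+$. If $B_2(G)$ satisfies
$\mathbf{w}\preceq\sum M$, then $\mathbf{w}\in L$.
\end{lemma}

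\begin{proof}
Each of the three steps applies \eqref{eq:test} to explicit
evaluations.

\emph{Step 1: $\mathbf{w}\in XYZ$.}
Send the letters of $X,Y,Z$ to $e_{11},e_{12},e_{22}$,
respectively. All words of $P$ have value $e_{12}$, and therefore
so does $\mathbf{w}$. Thus $\mathbf{w}\in X^pYZ^q$ for some
$p,q\geq0$. Next send the letters of $X,Y,Z$ to
$e_{12},e_{21},e_{12}$. All words of $P$ again have value
$e_{12}$, so $e_{12}^{\,p}e_{21}e_{12}^{\,q}=e_{12}$, where a
zeroth power is omitted. This forces $p=q=1$.

\emph{Step 2: $\mathbf{w}\in P$.}
Write $\mathbf{w}=xyz_{ij}$ with $x\in X$ and $y\in Y$.
Identify $G$ with the subgroup $\{1\}\times G\times\{1\}$ of
$B_2(G)$, and fix $g\in G\setminus\{1\}$. Each row below defines
an evaluation, in which unlisted letters are sent to $1\in G$.
\[
\begin{array}{c|c|c}
 \text{sent to }g&\text{sent to }g^{-1}&\text{conclusion}\\ \hline
 a_i,\ b_i&z_{i\ell}\text{ for }(i,\ell)\in E&x\in\{a_i,b_i\}\\
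 c_j,\ d_j&z_{\ell j}\text{ for }(\ell,j)\in E&y\in\{c_j,d_j\}\\
 \text{all }b_\ell&\text{all }d_\ell&xy\notin\{a_id_j,b_ic_j\}
\end{array}
\]
In each row, a word of $P$ contains either no listed letter, or
one letter sent to $g$ and one sent to $g^{-1}$. Its value is
therefore $1$. So $\mathbf{w}$ has value $1$, which gives the
stated conclusion because $g\ne1$. The three conclusions together
show that $\mathbf{w}\in P$.

\emph{Step 3: $\mathbf{w}\ne\mathbf{w}_0$.}
Choose $\mathbf{v}\in L\setminus M$. By (P2), there is a path of
distinct words
$\mathbf{w}_0,\mathbf{w}_1,\ldots,\mathbf{w}_r=\mathbf{v}$ in
$P$, with $r\geq1$. Let $x_\ell$ be the letter shared by
$\mathbf{w}_{\ell-1}$ and $\mathbf{w}_\ell$. By (P1), it occurs
in no other word of $P$. Send $x_1,x_2,\ldots,x_r$ alternately to
$g$ and $g^{-1}$, and all other letters to $1$. The interior
words of the path and the words off the path have value $1$, and
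these include all words of $M$. Hence $\mathbf{w}$ has value $1$,
whereas $\mathbf{w}_0$ has value $g$.
\end{proof}

\subsection{Syntactic semigroups as finite witnesses}

A \emph{context} of $\mathbf{v}\in A^+$ is a pair
$(\mathbf{s},\mathbf{t})$ of possibly empty words with
$\mathbf{svt}\in L$. Having the same set of contexts is a
congruence on $A^+$. The quotient $S_m$ is the \emph{syntactic
semigroup} of $L$. Write $[\mathbf{v}]$ for the class of
$\mathbf{v}$. The words without a context form the zero of $S_m$.

\begin{lemma}\label{lem:syntactic}
Two words with a common context have the same class in $S_m$.
With flat addition, $S_m$ is an ai-semiring of order $10m+2$
that fails $\mathbf{w}_0\preceq\sum L$.
\end{lemma}

\begin{proof}
Words with a common context have equal length. By (P1), two
letters with a common context are equal, and a word of length at
least two has at most one context. This proves the first
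assertion. If $[\mathbf{uv}]=[\mathbf{uv}']\ne0$ and
$(\mathbf{s},\mathbf{t})$ is a context of $\mathbf{uv}$, then
$(\mathbf{su},\mathbf{t})$ is a common context of $\mathbf{v}$
and $\mathbf{v}'$, so $[\mathbf{v}]=[\mathbf{v}']$.
This and the dual argument show that $S_m$ is $0$-cancellative,
and hence a flat semiring.

The letters give $6m$ nonzero classes. The words of length two
give $4m$, one for each letter of $X\cup Z$ that completes them
to a word of $L$. The only other classes are $L$ and $0$.
Finally, the evaluation $x\mapsto[x]$ sends all words of $L$ to
one nonzero class and sends $\mathbf{w}_0$ to $0$.
\end{proof}

The last lemma is a double count like that in
\cite[Lemma 3.12]{SY}.

\begin{lemma}\label{lem:count}
If $R\subseteq A^+$ is finite, $|R\cap L|\leq1$ and
$L\subseteq R^+$, then $|R|\geq4m$.
\end{lemma}

\begin{proof}
Factor each word of $L\setminus R$ into members of $R$. Each
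factorization has at least two factors, all in $R\setminus L$.
By (P1), no factor is used more than twice altogether. The three
letters of $\mathbf{w}_0$ occur once each in $L$, in three
different words. One of these words lies outside $R$, so some
factor is used only once. Hence
$2|L\setminus R|<2|R\setminus L|$, which gives $|R|>|L|=4m-1$.
\end{proof}

\begin{remark}
This count is needed only for the exact size in
Theorem~\ref{thm:uniform}. For Theorem~\ref{thm:main} the bound
$|R|\geq|Z|=2m$ would suffice. It holds simply because a factor
of a word of $L$ contains at most one letter of $Z$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let $W_k=S_m$, and note that $k<4m$.
Lemmas~\ref{lem:full} and~\ref{lem:syntactic} give the order of
$W_k$ and prove (i).

For (ii), let $G$ be nontrivial and let $T$ be a subsemiring of
$S_m$ with at most $k$ generators. We may assume that there is at
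least one generator. Choose one word in the class of each
generator, and let $R$ be the set of chosen words. Then $|R|<4m$,
and $|R\cap L|\leq1$ because $L$ is a single class.
Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:missing}
 L\not\subseteq R^+.
\end{equation}
The classes of the words in $R^+$ form a subsemigroup of $T$.
It contains $0$, since a square has no context, and is therefore
closed under flat addition. So it is all of $T$.

Let $\mathbf{p}\approx\mathbf{q}$ be an identity of $B_2(G)$.
We show that it holds in $T$. By Lemma~\ref{lem:constant}, we may
assume that $\mathbf{p}$ and $\mathbf{q}$ are sums of words.
Any evaluation in $T$ has the form $x\mapsto[\varphi(x)]$, where
$\varphi$ substitutes a word of $R^+$ for each variable. If both
sides have value $0$, there is nothing to prove, so by symmetry
suppose that $\mathbf{p}$ has a nonzero value. Since addition is
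flat, all words of $\varphi(\mathbf{p})$ lie in one nonzero
class. Let $(\mathbf{s},\mathbf{t})$ be a common context for
them. Then
\[
 \mathbf{s}\,\varphi(\mathbf{p})\,\mathbf{t}=\sum M
 \qquad\text{for some nonempty }M\subseteq L.
\]
Moreover $M\ne L$. Indeed, if $\mathbf{s}$ and $\mathbf{t}$ are
both empty, then $M\subseteq R^+$ and \eqref{eq:missing} applies.
Otherwise the words of $M$ share a letter, and $|M|\leq2<|L|$
by (P1).

Substitution and multiplication preserve identities, so $B_2(G)$
satisfies
\[
 \mathbf{s}\,\varphi(\mathbf{q})\,\mathbf{t}\approx\sum M.
\]
In particular, it satisfies $\mathbf{svt}\preceq\sum M$ for every
word $\mathbf{v}$ of $\varphi(\mathbf{q})$.
Lemma~\ref{lem:proper} gives $\mathbf{svt}\in L$.
Thus all words of $\varphi(\mathbf{p})$ and $\varphi(\mathbf{q})$
have the common context $(\mathbf{s},\mathbf{t})$.
By Lemma~\ref{lem:syntactic} they lie in one class, which is the
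value of both $\mathbf{p}$ and $\mathbf{q}$.
Hence $T\in\mathsf{V}(B_2(G))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and
Corollary~\ref{cor:interval}]
Let $G$ be nontrivial, and suppose that a variety $\mathcal{W}$
with $B_2(G)\in\mathcal{W}\subseteq\mathcal{B}$ has a basis
$\Sigma$ of identities in at most $k$ variables each. An
evaluation in $W_k$ of a member of $\Sigma$ takes place in a
subsemiring with at most $k$ generators. That subsemiring belongs
to $\mathcal{W}$ by Theorem~\ref{thm:uniform}(ii). Hence $W_k$
satisfies $\Sigma$, and $W_k\in\mathcal{W}\subseteq\mathcal{B}$,
contrary to Theorem~\ref{thm:uniform}(i). This proves the
corollary, and the theorem is the case
$\mathcal{W}=\mathsf{V}(B_I(G))$.
\end{proof}

\end{document}
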